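\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}

\title[Moderate deviations without exponential moments]{Moderate deviations for Rademacher functionals without exponential moments, and the optimal range on Rademacher chaos}
\author{Claude}
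\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the Cram\'er-type theorem of Butzek, Eichelsbacher and Redno\ss\ for functionals of infinitely many Rademacher variables. Exponential moments are no longer needed, and the tail ratio is bounded from both sides even when it is far from one. For finite chaos expansions, with success probabilities bounded away from $0$ and $1$, we show that the hypothesis holds as long as the higher discrete gradients have small operator norm. On the $d$th chaos this gives the error $(1+z^3)\kappa$ up to $z$ of order $\kappa^{-1/(2d-2)}$, where $\kappa$ is the largest contraction norm. Both the error and the range are optimal. We also treat infinite weighted $d$-runs.
\end{abstract}
\maketitle

\section{Introduction and applications}

\noindent For a random variable $F$ with mean zero and variance one, put
\[
R(z):=\frac{\Pp(F>z)}{1-\Phi(z)},\qquad z\ge0,
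\]
where $\Phi$ is the standard normal distribution function. The study of this ratio for growing $z$ began with Cram\'er. If $F$ is a standardized sum of $n$ i.i.d.\ variables with an exponential moment, then (see \cite[Chapter VIII]{Pe})
\begin{equation}\label{cramer}
|\log R(z)|\le C\,\frac{1+z^3}{\sqrt n}\qquad\text{for }1+z\le c\sqrt n .
\end{equation}
Stein's method gives related bounds under dependence; see \cite{Ra,CFS,Zh}, and \cite{LLL} for recent refinements.

Butzek, Eichelsbacher and Redno\ss\ \cite{BER} brought this approach to Rademacher functionals, starting from the Kolmogorov bound of \cite{ERTZ}. Let $H$ be the sum of the two Malliavin--Stein error terms, see \eqref{H}. Their main result \cite[Theorems 3.1 and 3.2]{BER} assumes, besides some regularity, that $\E[He^{tF}]\le\gamma\,\E[e^{tF}]<\infty$ for $0\le t\le z$. It concludes that
\begin{equation}\label{BER}
|R(z)-1|\le25\,e^{\gamma z^2/2}(1+z^2)\gamma .
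\end{equation}
This has three limitations. Exponential moments can fail already on the third chaos (Example~\ref{ex:noexp}). There is no lower bound for the tail once $z^2\gamma$ is large. Finally, the tilted hypothesis has to be checked for each functional, which in \cite{BER} is done through local dependence.

Theorem~\ref{main} removes the first two limitations for arbitrary functionals and arbitrary success probabilities. It implies that
\[
|\log R(z)|\le C(1+z^2)\|H\|_{1+z^2}
\]
whenever the $L^{1+z^2}$-norm of $H$ is below an absolute constant. Theorem~\ref{poly} removes the third limitation for finite chaos expansions with non-degenerate success probabilities. Its proof rests on a closed system of inequalities for the contractions of the gradients of $F$ under the tilted measure.

Several ingredients come from earlier work. The monotonicity argument in Lemma~\ref{stein} is that of \cite{ERTZ}, and the differential inequality for the Laplace transform follows \cite{CFS,Zh,BER}. Truncated exponentials were combined with Stein's method in \cite{LZ}. Moments of order $z^2$ are the basis of the Wasserstein method of \cite{FK}.

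\subsection{Application to Rademacher chaos}
The notation is explained in Section~2. Let $F=\sum_{a=1}^dJ_a(f_a)$ have variance one, and set
\begin{equation}\label{kappa}
\kappa:=\max\Big\{\|f_1\|_{l^4}^2,\ \max_{1\le s<a\le d}|f_a\otimes_sf_a|\Big\},\qquad
\kappa':=\max_{1\le b<a\le d}|f_a\otimes_bf_b| .
\end{equation}

\begin{theorem}\label{chaos}
Let $d\ge2$ and $\alpha\le p_k\le1-\alpha$ for all $k$. There are $c,C>0$, depending only on $d$ and $\alpha>0$, such that the following holds.
\begin{enumerate}
\item[(i)] If $F=J_d(f_d)$, then
\[
|\log R(z)|\le C(1+z^3)\kappa\qquad\text{for }1+z\le c\,\kappa^{-1/(2d-2)} .
\]
\item[(ii)] In general, if $(1+z)^{d-1}(\sqrt\kappa+\kappa')\le c$, then
\[
|\log R(z)|\le C\big((1+z^3)\kappa+(1+z^{d+1})\kappa'\big).
\]
\end{enumerate}
\end{theorem}

For $d\ge3$, part (i) shows that $R(z)\to1$ uniformly on the whole range as $\kappa\to0$.

\begin{remark}
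Part (i) is a fourth moment theorem with relative error. Indeed, let $p_k\equiv\frac12$ and $\mathcal M:=\max_k|f_d(k,\cdot)|^2$. Then
\[
\kappa^2\le C\big(|\E[F^4]-3|+\mathcal M\big).
\]
For Gaussian variables this holds without $\mathcal M$ by \cite[(5.2.6)]{NP}, and replacing the variables one at a time changes the fourth moment by at most $C\sum_k|f_d(k,\cdot)|^4\le C\mathcal M$.

The closest earlier result is \cite[Theorem 3.3]{FK}, which allows sub-Gaussian variables. It gives the error $(1+z)(|\log\Delta|+z^2)^d\Delta$ for $z\le\Delta^{-1/(2d+1)}$, where $\Delta^2$ is $|\E[F^4]-3|+\mathcal M$ up to logarithmic factors. The question of optimality is left open there.

For $d=2$, \cite[Theorem 3.4]{FK} gives the error $(1+z)(|\log|f_2|_\op|+z^2)|f_2|_\op$ for $z\le|f_2|_\op^{-1/3}$. Theorem~\ref{poly} gives $(1+z^3)\kappa$ for $1+z\le c/|f_2|_\op$, and $\kappa\le|f_2|_\op$. For related work on Wiener chaos see \cite{ST,FK}.
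\end{remark}

For the examples let $p_k\equiv p$ and
\[
S_n:=\binom nd^{-1/2}\sum_{k_1<\dots<k_d\le n}Y_{k_1}\cdots Y_{k_d},\qquad
S_n':=\frac1{\sqrt n}\sum_{j=0}^{n-1}Y_{n+jd+1}\cdots Y_{n+jd+d}.
\]
Recall that $(n^{-1/2}\sum_{k\le n}Y_k,S_n,S_n')$ converges in law to $(Z,H_d(Z)/\sqrt{d!},Z')$. Here $Z,Z'$ are independent standard normal variables and $H_d$ is the Hermite polynomial.

\begin{example}[The range is optimal]
Let $F=\vartheta S_n+\sqrt{1-\vartheta^2}\,S_n'$ with $\vartheta$ small. As $n\to\infty$ we have $\kappa\to\vartheta^2/d!$. Take $z=M\vartheta^{-1/(d-1)}$ with $M^{d-1}>2^{d+1}\sqrt{d!}$. Then $Z>z/2$ implies $\vartheta H_d(Z)/\sqrt{d!}>z$, so
\[
\liminf_n\Pp(F>z)\ge\tfrac12\Pp(Z>z/2).
\]
Hence $\log R(z)\ge z^2/4$ for large $n$, while $z^3\kappa=o(z^2)$ as $\vartheta\to0$. At a constant multiple of $\kappa^{-1/(2d-2)}$ the normal approximation therefore fails even on the logarithmic scale.
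\end{example}

\begin{example}[The error terms are optimal]
For $F=S_n'$ and $p\ne\frac12$, the quantity $\kappa$ is of order $n^{-1/2}$ and the summands are skewed. By Cram\'er's expansion, $|\log R(z)|$ is of order $z^3\kappa$ for $1\ll z\ll\sqrt n$.

Next let $F=\sqrt{1-\vartheta^2}\,n^{-1/2}\sum_{k\le n}Y_k+\vartheta S_n$, so that $\kappa'$ is of order $\vartheta$. If $z$ is large and $\vartheta z^{d-1}$ is small, the limit of $F$ exceeds $z$ whenever $Z>z-\vartheta z^d/(2\sqrt{d!})$. Thus $\log R(z)\ge cz^{d+1}\kappa'$ for large $n$.
\end{example}

\begin{example}[No exponential moments]\label{ex:noexp}
Let $d=3$ and $p=\frac12$. Take $F=\sqrt3\sum_{j\ge1}2^{-j}S^{(j)}$, where the $S^{(j)}$ are copies of $S_{8^j}$ on disjoint blocks. By Jensen's inequality, $\E[e^{tF}]\ge2^{-8^j}\exp(ct\,8^j2^{j/2})$ for all $j$, so $\E[e^{tF}]=\infty$ for every $t>0$. Adding an arbitrarily small independent multiple of $F$ to a functional thus makes \eqref{BER} inapplicable.
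\end{example}

\subsection{Application to infinite weighted $d$-runs}
Let $(\xi_i)_{i\in\mathbb Z}$ be i.i.d.\ and uniform on $\{0,1\}$, let $0\ne u\in l^2(\mathbb Z)$, and let $F$ be the standardization of $\sum_iu_i(\xi_i\cdots\xi_{i+d-1}-2^{-d})$.

\begin{theorem}\label{runs}
With $c,C>0$ depending only on $d\ge2$,
\[
|\log R(z)|\le C(1+z^3)\frac{\|u\|_{l^4}^2}{\|u\|_{l^2}^2}\qquad\text{for }1+z\le c\,\frac{\|u\|_{l^2}}{\|u\|_{l^\infty}} .
\]
\end{theorem}

In \cite[Theorem 1.1]{BER} one needs $d=2$ and $u\in l^1(\mathbb Z)$, and the constant depends on $u$. For $n$ equal weights the range there is $n^{1/6}$, whereas Theorem~\ref{runs} reduces to \eqref{cramer}, as is classical for bounded $m$-dependent sums. So the range in Theorem~\ref{poly} can be much larger than the worst case described by Theorem~\ref{chaos}.

Section~2 collects notation and tools. Section~3 states the general results and proves Theorem~\ref{main}. Theorem~\ref{poly} is proved in Section~4, and the applications in Section~5.

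\section{Preliminaries}

\noindent We refer to \cite{Pr} and \cite[Section 2]{BER} for discrete Malliavin calculus. Let $(X_k)_{k\in\mathbb N}$ be independent, with $\Pp(X_k=1)=p_k\in(0,1)$ and $\Pp(X_k=-1)=q_k=1-p_k$. Put
\[
Y_k:=\frac{X_k-p_k+q_k}{2\sqrt{p_kq_k}},\qquad
\tau_k:=-\frac{X_k}{\sqrt{p_kq_k}},\qquad
\phi_k:=\frac{q_k-p_k}{\sqrt{p_kq_k}},
\]
so that $Y_k^2=1+\phi_kY_k$. For a functional $G$, let $G_k^\pm$ be $G$ with $X_k$ set to $\pm1$, and let $G^{(k)}$ be $G$ with $X_k$ flipped. Let $\E_k$ integrate out $X_k$. The gradient $D_kG:=\sqrt{p_kq_k}(G_k^+-G_k^-)$ satisfies
\begin{equation}\label{rules}
G=\E_kG+Y_kD_kG,\quad G^{(k)}=G+\tau_kD_kG,\quad D_k(G\tilde G)=G\,D_k\tilde G+\tilde G^{(k)}D_kG .
\end{equation}
The space $\mathbb D^{1,2}$ consists of all $G\in L^2$ with $\E\sum_k(D_kG)^2<\infty$. The divergence $\delta$ is the adjoint of $D$. For finitely many variables, $\delta(v)=\sum_kY_kv_k$ whenever $D_kv_k=0$ for all $k$.

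For a symmetric square-summable kernel $f$ vanishing on diagonals, put
\[
J_a(f):=\sum f(k_1,\dots,k_a)Y_{k_1}\cdots Y_{k_a}.
\]
We have $L^{-1}J_a(f)=-J_a(f)/a$, and $F=\delta(-DL^{-1}F)$ for centred $F$.

For tensors, $|A|$ is the Hilbert--Schmidt norm and $A\otimes_sB$ is the contraction over $s$ indices. If $A$ has order $i\ge2$, then $|A|_\op$ is the largest operator norm of $A$ read as a matrix with $s$ row indices and $i-s$ column indices, $1\le s<i$. For symmetric $A$,
\begin{equation}\label{op}
|B\otimes_sA|\le|B|\,|A|_\op\quad(1\le s<i),\qquad |A|_\op^2\le\max_{1\le s<i}|A\otimes_sA| .
\end{equation}
We write $D^iG=(D_{k_1}\cdots D_{k_i}G)_{k_1,\dots,k_i}$ and $\|A\|_r=(\E|A|^r)^{1/r}$.

We use two known moment inequalities, for $r\ge2$. The first is hypercontractivity \cite[Chapter 10]{OD}. If $\alpha\le p_k\le1-\alpha$ and $G$ is a polynomial of degree at most $m$, then
\begin{equation}\label{hyper}
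\|G\|_r\le(C_\alpha r)^{m/2}\|G\|_2 .
\end{equation}
By Minkowski's inequality this extends to Hilbert space valued $G$. The second follows from \cite[Theorem 2]{BBLM}. For real $G$ depending on finitely many variables,
\begin{equation}\label{bblm}
\|(G-\E G)_+\|_r\le2\sqrt r\,\Big\|\Big(\sum_k(G-G^{(k)})_+^2\Big)^{1/2}\Big\|_r .
\end{equation}

Finally, let $f_z$ be the bounded solution of Stein's equation $f_z'(x)-xf_z(x)=\one_{\{x\le z\}}-\Phi(z)$. For $x\le z$ it equals $\sqrt{2\pi}e^{x^2/2}\Phi(x)(1-\Phi(z))$. The function $g_z(x):=xf_z(x)+1-\Phi(z)$ increases from $0$ to $1$, see \cite[Lemma 2.3]{CGS}.

\section{Main Results}

\noindent In Theorem~\ref{main} and Corollary~\ref{moment} the $p_k$ are arbitrary and all constants are absolute. We assume that $F\in\mathbb D^{1,2}$, $\E F=0$ and $\Var F=1$. As in \cite{BER}, we also assume that $U$, given by $U_k:=(p_kq_k)^{-1/2}D_kF\,|D_kL^{-1}F|$, lies in the domain of $\delta$. Put
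\begin{equation}\label{H}
\Gamma:=\langle DF,-DL^{-1}F\rangle,\qquad H:=|1-\Gamma|+|\delta(U)| .
\end{equation}
For a concave nondecreasing function $h$ on $\mathbb R$, consider the condition
\begin{equation}\label{B}
\E\big[He^{th(F)}\big]\le\gamma\,\E\big[e^{th(F)}\big]<\infty .\tag{B}
\end{equation}

\begin{theorem}[General Rademacher functionals]\label{main}
Let $z\ge0$.
\begin{enumerate}
\item[(a)] If $h(x)=x$ for $x\le z$ and \eqref{B} holds for $0\le t\le z$, then
\[
|R(z)-1|\le Ce^{\gamma z^2}(1+z^2)\gamma .
\]
\item[(b)] If $h(x)=x$ for $x\le4z$ and \eqref{B} holds for $0\le t\le2z$ with $\gamma\le c$, then
\[
|\log R(z)|\le C(1+z^2)\gamma .
\]
\end{enumerate}
\end{theorem}

For $h(x)\equiv x$, part (a) is \eqref{BER} up to the two numerical constants. It does not need the assumptions of \cite{BER} that $e^{tF}$ and $Ff_z(F)+\one_{\{F>z\}}$ lie in $\mathbb D^{1,2}$. A function $h$ that is bounded above gives the following.

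\begin{corollary}\label{moment}
If $\|H\|_{1+z^2}\le c$, then $|\log R(z)|\le C(1+z^2)\|H\|_{1+z^2}$.
\end{corollary}

On the $d$th chaos, hypercontractivity bounds $\|H\|_{1+z^2}$ only up to a factor of order $z^{2d-2}$, which is too much for Theorem~\ref{chaos}. The next theorem avoids this loss. For $F=\sum_{a=1}^dF_a$ with $F_a=J_a(f_a)$, define $\kappa$ by \eqref{kappa} and put
\[
\sigma(r):=\max_{2\le i\le a\le d}\big\||D^iF_a|_\op\big\|_r,\qquad
\lambda(r):=\max_{1\le b<i\le a\le d}\big\|D^iF_a\otimes_bf_b\big\|_r .
\]
Empty maxima are zero. Note that $\lambda\equiv0$ on a single chaos.

\begin{theorem}[Finite chaos expansions]\label{poly}
Let $\alpha\le p_k\le1-\alpha$ for all $k$, and let $F=\sum_{a=1}^dF_a$ have variance one. Suppose that $T\ge2$ satisfies $T\sigma(T^2)\le1$, and put $\eps:=\kappa+\lambda(T^2)$. Then
\[
|\log R(z)|\le C(1+z^3)\eps\qquad\text{for }1+z\le c\min\{T,1/\eps\},
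\]
where $c,C>0$ depend only on $d$ and $\alpha>0$.
\end{theorem}

\begin{remark}
Lower tails follow by passing to $-F$. The dependence on $\alpha$ cannot be dropped: for $p_k=1/n$, the sum $n^{-1/2}\sum_{k\le n}Y_k$ has $\kappa=n^{-1/2}$ and a centred Poisson limit. In particular, Theorem~\ref{poly} does not cover subgraph counts in sparse random graphs.
\end{remark}

The proof of Theorem~\ref{main} uses two lemmas. Derivatives of real functions are taken from the left.

\begin{lemma}\label{stein}
Let $f$ be Lipschitz, with $f'$ left-continuous, of bounded variation and $f'(-\infty)=0$. Let $g(x)$ be the variation of $f'$ on $(-\infty,x]$. Then
\[
\big|\E[Ff(F)-f'(F)]\big|\le\E[Hg(F)] .
\]
\end{lemma}

\begin{proof}
By duality, $\E[Ff(F)]=\E\langle Df(F),-DL^{-1}F\rangle$. Since $F\in\{F_k^+,F_k^-\}$ and $g$ is nondecreasing,
\[
|D_kf(F)-f'(F)D_kF|\le|D_kF|\,|g(F_k^+)-g(F_k^-)|=\frac{D_kF\,D_kg(F)}{\sqrt{p_kq_k}} .
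\]
Hence $|\E[Ff(F)-\Gamma f'(F)]|\le\sum_k\E[U_kD_kg(F)]$.

The functions $g_m(x)=m\int_{x-1/m}^xg$ are nondecreasing, Lipschitz and uniformly bounded, and they converge to $g$ pointwise. As $U_kD_kg_m(F)\ge0$, Fatou's lemma and duality give
\[
\sum_k\E[U_kD_kg(F)]\le\liminf_m\E[g_m(F)\delta(U)]\le\E[g(F)|\delta(U)|] .
\]
It remains to note that $|f'|\le g$.
\end{proof}

Now let $h$ be as in Theorem~\ref{main}, and put $M(t):=\E[e^{th(F)}]$. Let $Q_t$ be the probability measure with density $e^{th(F)}/M(t)$, and $\E^t$ its expectation. Since $h(x)\ge\min\{x,0\}$, Jensen's inequality gives $M(t)\ge e^{-t}$.

We may assume that $h$ is bounded above. Indeed, as $m\to\infty$, the transform of $\min\{h,m\}$ converges to $M$ uniformly in the relevant range of $t$. So $\min\{h,m\}$ satisfies \eqref{B} with $\gamma(1+o(1))$.

\begin{lemma}\label{tilt}
Suppose that \eqref{B} holds at $t$, and put $\Delta:=F-th'(F)$. Then $|\E^t\Delta|\le2t\gamma$. Moreover, let $\chi$ be continuous, linear with slope $\beta\ge0$ on an interval, and constant on either side of it. Then
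\begin{equation}\label{ramp}
\big|\E^t[\Delta\chi(F)]-\E^t[\chi'(F)]\big|\le\gamma\,(3\beta+4t\sup|\chi|).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=e^{th}$. It is nondecreasing, and $h'$ is nonincreasing with values in $[0,1]$. So $w'=th'w$ has variation at most $2tw(x)$ on $(-\infty,x]$. On the same interval, $\chi'w$ has variation at most $3\beta w(x)$, and $\chi w'$ has variation at most $4t\sup|\chi|\,w(x)$. Apply Lemma~\ref{stein} to $f=w$ and to $f=\chi w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) We have $(\log M)'(t)=\E^th(F)\le\E^tF\le t+2t\gamma$. Therefore $M(t)\le e^{t^2/2+\gamma t^2}$ for $t\le z$.

Since $f_z'=g_z-\one_{(z,\infty)}$, Lemma~\ref{stein} yields
\[
|\Pp(F>z)-(1-\Phi(z))|\le\E[Hg(F)],\qquad g:=g_z+\one_{(z,\infty)} .
\]
Put $\bar x:=\min\{x_+,z\}$. The formula for $f_z$ and the bound $1-\Phi(z)\ge ce^{-z^2/2}/(1+z)$ show that
\[
\frac{g(x)}{1-\Phi(z)}\le C(1+\bar x)e^{\bar x^2/2}\le C'\Big(1+\int_0^z(1+t)e^{th(x)-t^2/2}\,dt\Big).
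\]
The last step is trivial if $\bar x\le1$. Otherwise use $h(x)\ge\bar x$ and integrate over $[\bar x-1,\bar x]$ only. Now \eqref{B} gives $|R(z)-1|\le C\gamma(1+\int_0^z(1+t)e^{\gamma t^2}dt)$, which proves (a).

(b) Part (a) gives the upper bound for $\log R(z)$. It also gives the lower bound if $(1+z^2)\gamma$ is below a small absolute constant $2c_1$. Taking $c\le c_1$, we may thus assume that $z\ge1$ and $z^2\gamma\ge c_1$.

\emph{Lower bound for $M$.} Let $t\le2z$ and $m_t:=\E^t[F\one_{\{F>4z\}}]$. Apply \eqref{ramp} to the function $\chi$ that rises from $0$ at $2z$ to $1$ at $4z$. Since $\Delta\chi(F)\ge\frac12F\one_{\{F>4z\}}$, we get $m_t\le C(1/z+\gamma t)$. Hence
\[
(\log M)'(t)\ge\E^tF-m_t\ge t-tQ_t(F>4z)-2t\gamma-m_t\ge t-C(1/z+\gamma t).
\]
Integration gives
\begin{equation}\label{Mlow}
\log M(t)\ge t^2/2-C\gamma t^2-C,\qquad t\le2z .
\end{equation}

\emph{Mass of a window above $z$.} Let $\eta:=C_1z\gamma$, where $C_1$ is a large absolute constant. Take $c\le1/C_1$, so that $\eta\le z$. Put
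\[
t:=z+\eta,\qquad I:=(t-\eta,t+\eta],\qquad \pi:=Q_t(F\in I).
\]
We have $\Delta=F-t$ if $F\le4z$, and $\Delta\ge F-t>0$ otherwise. Apply \eqref{ramp} to $\chi(x)=\max\{-\eta,\min\{x-t,\eta\}\}$. The right-hand side of \eqref{ramp} is at most
\[
\gamma(3+8\eta z)\le\eta^2\Big(\frac3{c_1C_1^2}+\frac8{C_1}\Big)\le\frac{\eta^2}8 .
\]
Therefore
\begin{equation}\label{window}
\pi\ge\eta\,\E^t\big[|\Delta|\one_{\{F\notin I\}}\big]-\eta^2/8 .
\end{equation}
If $\eta\ge\frac18$, this gives $\pi\ge\eta^2(1-\pi)-\eta^2/8$, so $\pi$ is bounded below by an absolute constant.

If $\eta<\frac18$, let $I_1:=(t-1,t+1]$ and apply \eqref{ramp} with the cut-off levels $\pm1$. This gives $\E^t|\Delta|\ge Q_t(F\in I_1)-11z\gamma$. Also $\E^t|\Delta|\ge Q_t(F\notin I_1)$. As $z\gamma<1/(8C_1)$, adding the two bounds yields $\E^t|\Delta|\ge\frac38$. Then \eqref{window} gives $\pi\ge\eta(\frac38-\eta)-\eta^2/8\ge\eta/8$.

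Since $\eta z\ge C_1c_1$, in both cases $\pi\ge c_2/z$ with an absolute constant $c_2>0$.

\emph{Conclusion.} By \eqref{Mlow},
\[
\Pp(F>z)\ge M(t)e^{-t(t+\eta)}\pi\ge z^{-1}e^{-z^2/2-Cz^2\gamma-C}.
\]
Finally, $1-\Phi(z)\le e^{-z^2/2}/z$ and $1\le z^2\gamma/c_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{moment}]
Take $h(x)=\min\{x,4z\}$ and $r=1+z^2$. For $t\le2z$, the density of $Q_t$ is at most $e^{8z^2+2z}\le e^{9r}$. So $\E^tH\le(\E^tH^r)^{1/r}\le e^9\|H\|_r$, and Theorem~\ref{main}(b) applies.
\end{proof}

\section{Proofs I: Finite chaos expansions}

\noindent From now on $\alpha\le p_k\le1-\alpha$, and constants depend only on $d$ and $\alpha$. In particular $Y_k$, $\tau_k$ and $\phi_k$ are bounded. Until the last step of this section there are only finitely many variables.

The first lemma is a weighted form of the Skorokhod isometry. Its proof is in the spirit of the discrete Bochner identities of \cite{BCDP}.

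\begin{lemma}\label{skor}
Let $\psi$ be a functional and let $Q$ have density proportional to $e^\psi$. Write $\|\cdot\|_Q$ for the norm of $L^2(Q)$, and put $\mu_k:=\E_Q[Y_k\mid X_l,\,l\ne k]$. If the $v_k$ take values in a Euclidean space and $D_kv_k=0$, then
\[
\Big\|\delta(v)-\sum_k\mu_kv_k\Big\|_Q\le C\,\big\|(1+|D\mu|_\op)(|v|+|Dv|)\big\|_Q .
\]
\end{lemma}

\begin{proof}
Put $\zeta_k:=Y_k-\mu_k$. Its conditional variance under $Q$, given the other coordinates, is $\nu_k:=1+\phi_k\mu_k-\mu_k^2$. We have $0\le\nu_k\le C$ and $|D_l\nu_k|\le C|D_l\mu_k|$. The first formula in \eqref{rules} gives, for every $G$,
\begin{equation}\label{ibp}
\E_Q[\zeta_kG]=\E_Q[\nu_kD_kG].
\end{equation}
For $k\ne l$ we have $D_k(\zeta_lv_l)=\zeta_lD_kv_l-(v_l+\tau_kD_kv_l)D_k\mu_l$. Using \eqref{ibp} first for $k$ and then for $l$, we obtain
\begin{align*}
\E_Q[\zeta_k\zeta_l\langle v_k,v_l\rangle]
={}&\E_Q\big[\nu_l\langle\nu_k^{(l)}D_lv_k+v_kD_l\nu_k,\,D_kv_l\rangle\big]\\
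&-\E_Q\big[\nu_kD_k\mu_l\,\langle v_k,\,v_l+\tau_kD_kv_l\rangle\big].
\end{align*}
Sum over $k\ne l$. Every row and column of $D\mu$ has norm at most $|D\mu|_\op$, and its diagonal vanishes. So the sum is at most
\[
C\,\E_Q\big[|Dv|^2+|D\mu|_\op|v||Dv|+|D\mu|_\op|v|^2\big].
\]
The terms with $k=l$ contribute at most $C\,\E_Q|v|^2$.
\end{proof}

By a \emph{contraction} we now mean a random tensor
\[
K=A\otimes_sB,\qquad A=D^iF_a,\quad B=D^jF_b,\quad 1\le s\le\min\{i,j\},\quad i\le a,\quad j\le b.
\]
Its \emph{level} is $i+j$, and it is \emph{proper} if $i+j>2s$. Let $\cK$ be the sum of $|K|$ over all proper contractions. Let $\cK_m$ be the sum over those of level greater than $m$. We will often use
\begin{equation}\label{diag}
\sum_k|D_kA|^4\le|DA\otimes_iDA|^2\le\cK^2 .
\end{equation}

\begin{lemma}\label{decomp}
Let $K$ be a contraction with $i<a$. Put $\rho_k:=\phi_k-Y_k$ and $v_k:=D_kA\otimes_s(B+\rho_kD_kB)$. Then $D_kv_k=0$, and
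\[
(a-i)K=\delta(v)+DA\otimes_{s+1}DB,\qquad |v|+|Dv|\le C\cK_{i+j}.
\]
\end{lemma}

\begin{proof}
Note that $B+\rho_kD_kB=\E_kB+\phi_kD_kB$ does not depend on $X_k$. By homogeneity,
\begin{equation}\label{euler}
(a-i)A=\sum_kY_kD_kA .
\end{equation}
Contract this with $B$. In the $k$th term insert $B=\E_kB+Y_kD_kB$ and $Y_k^2=1+\phi_kY_k$. This gives the identity.

By \eqref{rules}, $v_k$ and $D_lv_k$ are combinations, with bounded coefficients, of slices of the tensors $D^xA\otimes_sD^{x'}B$ with $1\le x\le2$ and $0\le x'\le2$. Different values of $k$, respectively of $(k,l)$, use different slices. Each of these tensors is zero or a proper contraction of level greater than $i+j$.
\end{proof}

Call a proper contraction \emph{reducible} if $i<a$ and $j>s$, possibly after exchanging the factors. An irreducible proper contraction is, up to this exchange, a constant multiple of
\[
f_a\otimes_sf_b\quad(s<\min\{a,b\})\qquad\text{or}\qquad D^iF_a\otimes_bf_b\quad(b<i).
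\]
In the first case $|f_a\otimes_sf_b|^2=\langle f_a\otimes_{a-s}f_a,f_b\otimes_{b-s}f_b\rangle\le\kappa^2$. Hence
\begin{equation}\label{irred}
\|K\|_r\le C(\kappa+\lambda(r))\qquad\text{for irreducible proper }K .
\end{equation}
For reducible $K$, Lemma~\ref{decomp} and Lemma~\ref{skor} with $\psi=0$ give $\|K\|_2\le C\|\cK_{i+j}\|_2$. Downward induction on the level yields
\begin{equation}\label{untilted}
\|\cK\|_2\le C(\kappa+\lambda(2)).
\end{equation}
This estimate does not use the normalization of $F$.

\begin{proof}[Proof of Theorem~\ref{poly}]
Put $y:=1+z$. Let $h(x)=x$ for $x\le4y$, let $h'$ decrease linearly from $1$ to $0$ on $[4y,5y]$, and let $h$ be constant afterwards. Fix $0\le t\le2y$, and put $\psi:=th(F)$ and $Q:=Q_t$. We will show that
\begin{equation}\label{goal}
\|H\|_Q\le Cy\eps
\end{equation}
if $y/T$ is small enough. Theorem~\ref{main}(b) then gives the claim.

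Let $N_k:=\sum_a|D_kF_a|$ and $\omega(x):=x^2\min\{x^2,y^{-2}\}$, and define
\begin{gather*}
\cD:=\Big(\sum_k\omega(N_k)\Big)^{1/2},\qquad \cZ:=\cK+\cD,\\
\cO:=y\sum_{2\le i\le a}|D^iF_a|_\op,\qquad \cN:=1+\sum_{1\le i\le a}|D^iF_a| .
\end{gather*}
The truncation in $\omega$ is needed because $y\max_k|D_kF|$ need not be small.

\textbf{Step 1: Bounds under $\Pp$.} We claim that
\begin{equation}\label{crude}
\|\cO\|_{T^2}\le Cy/T,\qquad\|\cN\|_{T^2}\le C,\qquad\|\cZ\|_r\le Cr^d\eps\quad(r\ge2).
\end{equation}
The first bound is the hypothesis on $T$.

For the second, let $A=D^iF_a$ and $A^*=A/|A|$, with $A^*=0$ if $A=0$. Then $|A|-|A^{(k)}|\le-\tau_k\langle A^*,D_kA\rangle$. Hence $\sum_k(|A|-|A^{(k)}|)_+^2\le C|DA|_\op^2$. As $\|A\|_2\le C$, inequality \eqref{bblm} gives $\|A\|_{T^2}\le C+CT\sigma(T^2)\le C$.

For the third, note that $\cD\le C\sum_a|((D_kF_a)^2)_k|$. By \eqref{hyper},
\[
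\E\sum_k(D_kF_a)^4\le C\sum_k|f_a(k,\cdot)|^4\le C\kappa^2 .
\]
Now use \eqref{untilted}, and apply \eqref{hyper} to Hilbert space valued polynomials of degree at most $2d$.

\textbf{Step 2: Passing to $Q$.} The density of $Q$ is at most $e^{12y^2}$. So for $r=4y^2$ and every $G$,
\begin{equation}\label{transfer}
\|G\|_{L^r(Q)}\le e^3\|G\|_r .
\end{equation}
Let $0\le V\le\cZ$ and $W\ge0$. H\"older's inequality, with $\vartheta=4/r$, gives
\[
\|WV\|_Q\le\|W\|_{L^r(Q)}\,\|V\|_Q^{1-\vartheta}\,\|V\|_{L^4(Q)}^\vartheta .
\]
By \eqref{crude} and \eqref{transfer}, $\|V\|_{L^4(Q)}\le Cy^{2d}\eps$. Since $y^{2d\vartheta}\le C$, we obtain $\|WV\|_Q\le C\|W\|_r(\|V\|_Q+\eps)$. If $20y^2\le T^2$, it follows from \eqref{crude} that
\begin{equation}\label{mult}
\|(\cO+\cN)^5V\|_Q\le C(\|V\|_Q+\eps),\qquad
\|\cO(1+\cO)\cZ\|_Q\le C\frac yT(\|\cZ\|_Q+\eps).
\end{equation}

\textbf{Step 3: The conditional means.} We have $\mu_k=\theta_k(D_k\psi)$, where
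\[
\theta_k(x)=\sqrt{p_kq_k}\,\frac{e^{x/\sqrt{p_kq_k}}-1}{p_ke^{x/\sqrt{p_kq_k}}+q_k}.
\]
This function and its first two derivatives are bounded by $C$, and $\theta_k(0)=0$, $\theta_k'(0)=1$. Since $h'$ is $1/y$-Lipschitz, we have $D_k\psi=th'(F)D_kF+O(N_k^2)$. Also $|D_k\psi|\le2yN_k$. Writing $\mu_k=th'(F)D_kF+e_k$, we get
\begin{equation}\label{mu}
|\mu_k|\le C\min\{yN_k,1\},\qquad |e_k|\le C\min\{y^2N_k^2,yN_k\}=Cy^2\sqrt{\omega(N_k)} .
\end{equation}
In particular $|\mu|\le Cy\cN$, $\sum_k\mu_k^4\le Cy^4\cD^2$ and $|e|\le Cy^2\cD$. For $A=D^iF_a$ with $i\ge1$, this together with \eqref{op} and \eqref{diag} gives
\begin{equation}\label{drift}
|DA\otimes_1\mu|\le Cy(\cK+\cO\cD),\qquad
\Big(\sum_k\mu_k^2|D_kA|^2\Big)^{1/2}\le Cy\sqrt{\cD\cK}.
\end{equation}

Next we bound $D\mu$. For $k\ne l$, flipping both coordinates adds $\tau_kD_kF+\tau_lD_lF+\tau_k\tau_lD_kD_lF$ to $F$. Taylor's formula therefore yields
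\[
|D_kD_l\psi-th'(F)D_kD_lF|\le C\big(N_kN_l+|D_kD_lF|(N_k+N_l+|D_kD_lF|)\big).
\]
The matrix on the right has Hilbert--Schmidt norm at most $C\cN^2$. So $|D^2\psi|_\op\le C(\cO+\cN^2)$. Moreover,
\[
D_k\mu_l=\theta_l'(D_l\psi)D_kD_l\psi+O\big((D_kD_l\psi)^2\big).
\]
By the Schur test, the remainder has operator norm at most $C|D^2\psi|_\op^2$. Thus
\begin{equation}\label{Dmu}
1+|D\mu|_\op\le C(\cO+\cN)^4 .
\end{equation}

\textbf{Step 4: The contractions under $Q$.} Let $K$ be reducible, with $i<a$ and $j>s$, and take $v$ from Lemma~\ref{decomp}. Then
\[
\sum_k\mu_kv_k=(DA\otimes_1\mu)\otimes_sB+\sum_k\rho_k\mu_kD_kA\otimes_sD_kB .
\]
Because $j>s$, the tensor $B$ keeps a free index in the first term, and so does $DB$ in the second. Hence \eqref{op} and \eqref{drift} give
\[
\Big|\sum_k\mu_kv_k\Big|\le Cy(\cK+\cO\cD)|B|_\op+Cy\sqrt{\cD\cK}\,|DB|_\op\le C\cO(1+\cO)\cZ .
\]
Combining this with Lemmas~\ref{skor} and~\ref{decomp}, \eqref{Dmu} and \eqref{mult}, we find
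\[
\|K\|_Q\le C\Big(\|\cK_{i+j}\|_Q+\eps+\frac yT\|\cZ\|_Q\Big).
\]
Irreducible proper contractions satisfy $\|K\|_Q\le C\eps$, by \eqref{irred} and \eqref{transfer}. There are at most $2d$ levels, so downward induction gives
\begin{equation}\label{Kbound}
\|\cK\|_Q\le C\eps+C\frac yT\|\cZ\|_Q .
\end{equation}

\textbf{Step 5: Closing the system.} We have $\cD^2\le d^4\sum_a\sum_k\omega(D_kF_a)$. The sum over $k$ for $a=1$ is at most $\kappa^2$.

For $a\ge2$, put $A_k:=D_kF_a$ and $g(x):=x\min\{x^2,y^{-2}\}$, so that $\omega(x)=xg(x)$. By \eqref{euler} and \eqref{ibp},
\[
(a-1)\,\E_Q\sum_k\omega(A_k)=\sum_{k,l}\E_Q\big[\nu_l\,D_lA_k\,D_lg(A_k)\big]+\E_Q\big\langle(g(A_k))_k,\,DA\otimes_1\mu\big\rangle .
\]
Since $|g'(x)|\le3\min\{x^2,y^{-2}\}$,
\[
|D_lg(A_k)|\le C|D_lA_k|\big(\sqrt{\omega(A_k)}+|D_lA_k|^2\big).
\]
So by \eqref{diag} the first term is at most $C\,\E_Q[\cK\cZ]$. Since $|(g(A_k))_k|\le\cD/y$, by \eqref{drift} the second is at most $C\,\E_Q[\cD(\cK+\cO\cD)]$. Therefore
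\[
\|\cD\|_Q^2\le C\eps^2+C\|\cZ\|_Q\big(\|\cK\|_Q+\|\cO\cZ\|_Q\big).
\]
With \eqref{mult} and \eqref{Kbound} this gives
\[
\|\cZ\|_Q^2\le C\eps^2+C\eps\|\cZ\|_Q+C\frac yT\|\cZ\|_Q^2 .
\]
For small $y/T$ the last term can be absorbed, so $\|\cZ\|_Q\le C\eps$. By \eqref{mult},
\begin{equation}\label{Zbound}
\|(\cO+\cN)^5\cZ\|_Q\le C\eps .
\end{equation}

\textbf{Step 6: The two Malliavin--Stein terms.} Suppose that $D_kv_k=0$ for all $k$, and that
\begin{equation}\label{adm}
|v|+|Dv|+\Big|\sum_k\mu_kv_k\Big|\le Cy\cN\cZ .
\end{equation}
Then Lemma~\ref{skor}, \eqref{Dmu} and \eqref{Zbound} give $\|\delta(v)\|_Q\le Cy\eps$.

Let $S_i:=\langle D^iF_a,D^iF_b\rangle$, where by symmetry $b\le a$. For $i<a$ and $i\le b$, Lemma~\ref{decomp} and $\E\delta(v)=0$ yield
\[
(a-i)(S_i-\E S_i)=\delta(v)+S_{i+1}-\E S_{i+1}.
\]
This $v$ satisfies \eqref{adm}, because $|\mu|\le Cy\cN$. For $i=a$ or $i>b$, the variable $S_i$ is constant. Hence $\|S_1-\E S_1\|_Q\le Cy\eps$. Now $\Gamma=\sum_{a,b}b^{-1}\langle DF_a,DF_b\rangle$ and $\E\Gamma=1$, so $\|\Gamma-1\|_Q\le Cy\eps$.

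It remains to check \eqref{adm} for $U$. With $N_{kl}:=\sum_a|D_lD_kF_a|$ we have
\[
D_kU_k=0,\qquad |U_k|\le CN_k^2,\qquad |D_lU_k|\le C(N_k+N_{kl})N_{kl}.
\]
Since $N_k^4=\omega(N_k)\max\{1,y^2N_k^2\}$, we get $\sum_kN_k^4\le(y\cN\cD)^2$. By \eqref{diag}, $\sum_k(\sum_lN_{kl}^2)^2\le C\cK^2$. Thus $|U|+|DU|\le Cy\cN\cZ$. Finally, \eqref{mu} gives
\[
\sum_k|\mu_kU_k|\le Cy\sum_kN_k\sqrt{\omega(N_k)}\le Cy\cN\cD .
\]
So $\|\delta(U)\|_Q\le Cy\eps$, and \eqref{goal} is proved.

\textbf{Step 7: Infinitely many variables.} Let $F^{[n]}$ be the standardization of $\E[F\mid X_1,\dots,X_n]$. Its kernels converge to those of $F$ in $l^2$. By \eqref{hyper}, the corresponding quantities $\kappa$, $\sigma(T^2)$ and $\lambda(T^2)$ converge as well. For large $n$, the finite case therefore applies to $F^{[n]}$ with $T/2$ in place of $T$, and with an error parameter of at most $2\eps$. After decreasing $c$, it applies at $z$ and at all $z'$ slightly larger than $z$. Now use
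\[
\limsup_n\Pp(F^{[n]}>z')\le\Pp(F>z)\le\liminf_n\Pp(F^{[n]}>z)
\]
and let $z'\downarrow z$.
\end{proof}

\section{Proofs II: Rademacher chaos and weighted runs}

\begin{proof}[Proof of Theorem~\ref{chaos}]
Apply \eqref{untilted} to $F_a$ alone, for which $\lambda\equiv0$; the estimate extends to infinitely many variables by truncation. It gives $\|D^iF_a\otimes_sD^iF_a\|_2\le C\kappa$ for $1\le s<i$. This polynomial has degree at most $2(d-2)$. So \eqref{op} and \eqref{hyper} yield
\[
\sigma(T^2)\le CT^{d-2}\sqrt\kappa .
\]
For $b<i$, the tensor $D^iF_a\otimes_bf_b$ is a multiple integral of order $a-i\le d-2$, whose kernel is a constant multiple of $f_a\otimes_bf_b$. Hence
\[
\lambda(T^2)\le CT^{d-2}\kappa' .
\]
Let $c_0\le\frac12$ be an admissible constant $c$ in Theorem~\ref{poly}, and take $T=(1+z)/c_0$. Recall that $\kappa\le1$. If $(1+z)^{d-1}(\sqrt\kappa+\kappa')$ is small enough, then $T\sigma(T^2)\le1$ and $(1+z)\eps\le c_0$. Theorem~\ref{poly} now gives (ii). Part (i) is the case $\kappa'=0$.
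\end{proof}

\begin{proof}[Proof of Theorem~\ref{runs}]
Assume that $\|u\|_{l^2}=1$, and write $\xi_i=(1+X_i)/2$. The component of order $d$ of the run statistic has variance $4^{-d}$, so the standardizing factor is at most $2^d$.

Put $\bar u_k:=\sum_{|l-k|\le2d}|u_l|$. An entry of $D^iF_a$ vanishes unless its indices are at mutual distance less than $d$, and it is at most $C\|u\|_{l^\infty}$ in absolute value. Each matrix in the definition of $|D^iF_a|_\op$ thus has boundedly many nonzero entries in every row and column. So $\sigma(r)\le C\|u\|_{l^\infty}$ for all $r$.

Likewise, an entry of a proper contraction vanishes unless its indices are at mutual distance at most $2d$. It is bounded by $C\bar u_k^2$, where $k$ is any of these indices. Together with $|f_1(k)|\le C\bar u_k$, this gives
\[
\kappa+\lambda(r)\le C\|u\|_{l^4}^2\le C\|u\|_{l^\infty}\qquad\text{for all }r.
\]
Apply Theorem~\ref{poly} with $T=1/(C\|u\|_{l^\infty})$. If $T<2$, the asserted range is empty for small $c$.
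\end{proof}

\end{document}
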